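\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\HP}{\mathfrak{h}}
\newcommand{\FHR}{\hat{\mathscr{H}}}
\newcommand{\LO}{\mathscr{B}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\Id}{\mathrm{d}}
\newcommand{\ad}{a^\dagger}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
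\newcommand{\vo}{\varpi}
\newcommand{\V}[1]{\boldsymbol{#1}}
\newcommand{\SP}[2]{\langle #1|#2\rangle}
\newcommand{\sn}[1]{\|#1\|_{\HP,\infty}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The semi-group kernel in NRQED]{A short proof of the continuity of the
semi-group kernel in non-relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of O.~Matte says that the operator-valued integral kernel of the semi-group in
non-relativistic quantum electrodynamics, multiplied by a power or an exponential of the
radiation field energy, is jointly continuous in operator norm. We give a short proof of this
theorem, including spin and Kato decomposable potentials. The weights are dominated by second
quantized functions, which can be moved through field operators exactly. One weighted second
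moment bound then replaces the multiple commutator estimates, the Burkholder-Davis-Gundy type
inequalities, and the comparison of stochastic flows in the original proof. The argument
also allows for weights on both sides of the kernel, and it does not require the coupling
functions to be continuous in the weighted norms.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec-intro}

\noindent
This article is concerned with the smoothing properties of the semi-group generated by
$$
H^V=\tfrac12(-i\nabla_{\V x}-\vp(\V G_{\V x}))^2-\V\sigma\cdot\vp(\V F_{\V x})
+\Id\Gamma(\omega)+V(\V x).
$$
Operators of this form describe non-relativistic particles, possibly with spin, that interact
with a quantized radiation field. They include the Hamiltonians of non-relativistic quantum
electrodynamics (QED) and of Nelson's model, both with an ultra-violet cut-off. They act on
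functions of $\V x\in\RR^\nu$ with values in a space $\FHR$ of spin and field states.
G\"uneysu, Matte, and M{\o}ller \cite{GMM} showed that $e^{-tH^V}$ has an integral kernel
$T_t^V(\V x,\V y)\in\LO(\FHR)$. It is the Brownian bridge expectation of the solution operator of a
stochastic differential equation (SDE) in $\FHR$.

The main theorem of Matte's study of this semi-group, \cite[Thm.~9.1]{Matte2016}, asserts that
$$
[\tau_1,\tau_2]\times\RR^\nu\times\RR^\nu\ni(t,\V x,\V y)\longmapsto
\Upsilon_{\tau_1/8}T_t^V(\V x,\V y)
$$
is continuous in operator norm for every Kato decomposable $V$, and uniformly continuous if $V$
is in the Kato class. Here $\Upsilon_t$ grows like a power or an exponential of
$\Id\Gamma(\vo)$, where $0\le\vo\le\omega$, and the coupling functions are assumed to have the
corresponding decay. The proof in \cite{Matte2016} rests on Sects.~3--8 and the appendix of
that paper. It uses bounds on multiple commutators, a stochastic Gronwall lemma, higher moment
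estimates for the flow and for differences of flows, approximation of the potential, and a
uniform version of strong continuity in $L^1$. We shall prove the theorem, as
Thm.~\ref{thm-main} below, without any of these tools. Three observations make this possible.

First, a function of $\Id\Gamma(\vo)$ has complicated commutators with field operators, but a
second quantized function $\Gamma(u)$ merely multiplies their arguments by $u$ or $1/u$.
Exponential weights are of this form. Polynomial weights are dominated by weights of this form,
because
$$
\Big(1+\lambda\sum_j\vo(k_j)\Big)^\alpha\le\prod_j(1+\lambda\vo(k_j))^\alpha.
$$
Hence one application of It\^o's formula to a squared norm treats both types.

Second, the same computation yields an additional factor $(1+\Id\Gamma(\omega))^{1/4}$ under the
same assumptions, at the cost of an integrable singularity in time. Because of this margin,
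weighted continuity follows from unweighted continuity by a spectral cut-off. We never
compare solutions of the SDE with different starting points or coefficients.

Third, if $K_t(\V x)$ denotes the operator $\Psi\mapsto(e^{-tH^V}\Psi)(\V x)$ from $L^2$ to
$\FHR$, then
$$
T_t^V(\V x,\V y)=K_\tau(\V x)e^{-(t-2\tau)H^V}K_\tau(\V y)^*,\quad t>2\tau.
$$
Each variable occurs in only one factor, and the middle factor is norm continuous by the
spectral theorem.

Much of what we use is borrowed. From \cite{GMM} we quote the solution theory of the SDE and the
Feynman-Kac (FK) formula, whose spinless version is due to Hiroshima \cite{Hiroshima1997}. We
quote no weighted moment bound and no continuity of the flow in its starting point. The idea of applying
It\^o's formula with a time-dependent inverse weight, whose derivative is absorbed by the field
energy, is Matte's \cite[Sect.~4]{Matte2016}. So is the use of a short-time bound in a weaker norm
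to adapt Carmona's equicontinuity argument \cite{Carmona1979} to this model. Conjugation with
exponential weights is in the spirit of Combes and Thomas \cite{CombesThomas1973}. The
factorization of a kernel is a classical device for Schr\"odinger operators; see
\cite[Lems.~B.7.8 and~B.7.9]{Simon1982} and \cite{BGP2007}. Scalar magnetic
Schr\"odinger kernels are treated in \cite{BHL2000}. What we add is the choice of
multiplicative weights, the gain of a quarter power, and the way these ingredients are combined.

Later work gives weighted $L^p$-bounds and continuity results for renormalized Nelson models
\cite{HinrichsMatte,MatteMoeller2018} and kernels for spinless Pauli-Fierz operators with
singular coefficients \cite{Matte2021}, in each case by means of explicit FK integrands. We know of no
second proof of the theorem considered here.

The article is organized as follows. Sect.~\ref{sec-defs} describes the model and states the
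results we quote. The weighted bound is proved in Sect.~\ref{sec-weights}. In Sect.~\ref{sec-eq} we
deduce equicontinuity in the range of the semi-group, which recovers \cite[Thm.~8.1]{Matte2016}
on the way. The kernel is treated in Sect.~\ref{sec-kernel}. The results of \cite{Matte2016} on
invariant weights, small-time constants, model parameters, positivity, and ground states are not
discussed. Statement numbers for that paper refer to its arXiv version of December 2015.

\medskip

{\em General notation.} Domains $\dom(\cdot)$ carry the graph norm, and $\LO(\cdot)$ denotes spaces
of bounded operators. Scalar products are linear in the second entry. The norm of a tuple is the
Euclidean norm of the norms of its entries. We write $a\wedge b$ and $a\vee b$ for minimum and
maximum. Positive constants $c,c'$ may change from line to line. They may depend on the model, the
weights, the exponent $p$, and the time interval under consideration, but not on
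the points, times, or vectors occurring in an estimate.

\section{The model and the quoted results}\label{sec-defs}

\noindent
The setting is that of \cite{Matte2016}. We first recall some Fock space calculus, then the
SDE, then the class of potentials, and finally the FK operators.

\subsection{Operators in Fock space}

Let $\HP=L^2(\cM,\mu)$, where $\mu$ is $\sigma$-finite on a $\sigma$-algebra generated by a countable
semi-ring on which it is $\sigma$-finite. Let $\mathscr F$ be the bosonic Fock space over $\HP$, and
put $\FHR:=\CC^L\otimes\mathscr F$ for some $L\in\NN$. For measurable $v:\cM\to[0,\infty)$, the
operators $\Id\Gamma(v)$ and $\Gamma(v)$ multiply the $n$-boson component by $\sum_jv(k_j)$ and
$\prod_jv(k_j)$, respectively. Inequalities between such operators are meant pointwise. Clearly,
\begin{equation}\label{prod-sum}
\Gamma(e^v)=e^{\Id\Gamma(v)},\qquad\Gamma(1+v)\ge1+\Id\Gamma(v).
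\end{equation}
We fix a measurable $\omega:\cM\to[0,\infty)$ that is a.e.\ strictly positive, and set
$$
\Hf:=\Id\Gamma(\omega),\qquad\theta:=1+\Hf,\qquad
\mathfrak k:=L^2(\cM,(\omega^{-1}+\omega^2)\mu).
$$
Creation, annihilation, and field operators are denoted by $\ad(f)$, $a(f)$, and
$\vp(f)=\ad(f)+a(f)$. We need only textbook facts about them; see, e.g., \cite{Arai2018}.
For $f\in\mathfrak k$ they are defined on $\dom(\Hf^{1/2})$, where the canonical commutation
relations (CCR) hold in the sense of forms and
\begin{equation}\label{rb}
\|a(f)\psi\|\le\|\omega^{-1/2}f\|\,\|\Hf^{1/2}\psi\|,\qquad
\|\ad(f)\psi\|^2=\|a(f)\psi\|^2+\|f\|^2\|\psi\|^2.
\end{equation}
Furthermore, $\vp(f)$ maps $\dom(\Hf)$ into $\dom(\Hf^{1/2})$, and
$\|\vp(f)^j\theta^{-1}\|\le c\|f\|_{\mathfrak k}^j$ for $j=1,2$. If $w\ge1$ is bounded and
measurable, then the definitions of $\ad$ and $a$ give
\begin{equation}\label{intertwine}
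\Gamma(1/w)\ad(f)=\ad(f/w)\Gamma(1/w),\qquad\Gamma(1/w)a(f)=a(wf)\Gamma(1/w)
\end{equation}
on $\dom(\Hf^{1/2})$.

\subsection{The coefficients and the SDE}

Let $\nu\ge2$ and let $\sigma_1,\dots,\sigma_S$ be Hermitian $L\times L$ matrices. The following
assumption, \cite[Hyp.~2.1]{Matte2016}, is in force throughout.

\begin{hyp}\label{hyp-G}
The functions $\V G_{\V x}\in\HP^\nu$ and $\V F_{\V x}\in\HP^S$ are jointly measurable in
$(\V x,k)\in\RR^\nu\times\cM$. As maps into these spaces, $\V G$ is $C^2$ and $\V F$ is globally
Lipschitz. The components of $\V G$, of its first derivatives, and of $\V F$ are bounded continuous
maps from $\RR^\nu$ to $\mathfrak k$. Some conjugation on $\HP$ commutes with all $e^{-t\omega}$,
$t>0$, and fixes all components of $\V G_{\V x}$ and $\V F_{\V x}$.
\end{hyp}

Put $q:=\operatorname{div}\V G$. The coefficient vector $\V c:=(\V G,q,\V\sigma\cdot\V F)$ has
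$\nu+1+L^2$ components, the last $L^2$ being the entries of $\sum_j\sigma_jF_j$. For any such
$\V x$-dependent tuple we write $\sn{\V v}:=\sup_{\V x}\|\V v_{\V x}\|$. On $\dom(\Hf)$ we define
$$
\widehat H(\V x):=\tfrac12\sum_{j=1}^\nu\vp(G_{j,\V x})^2-\tfrac i2\vp(q_{\V x})
-\V\sigma\cdot\vp(\V F_{\V x})+\Hf.
$$

Let $\V B$ be a Brownian motion in $\RR^\nu$ on a stochastic basis
$(\Omega,\mathfrak F,(\mathfrak F_s),\PP)$ satisfying the usual assumptions. By $\V X$ we mean one of
two processes. The first is $\V B^{\V x}:=\V x+\V B$ on $I=[0,\infty)$. The second is the bridge
$\V b^{t;\V y,\V x}$ from $\V y$ to $\V x$ on $I=[0,t]$, that is, the continuous solution of
\begin{equation}\label{bridge}
\V X_s=\V y+\V B_s+\int_0^s\frac{\V x-\V X_r}{t-r}\,\Id r,\quad s\in[0,t).
\end{equation}
The next theorem collects results of \cite[Sects.~5 and~9]{GMM} and, for the measurability, of the
appendix on that subject in the same paper. They are restated in \cite[Thms.~2.6 and~2.7]{Matte2016}.

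\begin{thm}[\cite{GMM}]\label{thm-SDE}
There are adapted, a.s.\ separably valued maps $\WW_s[\V X]:\Omega\to\LO(\FHR)$, $s\in I$, with the
following properties.

\smallskip\noindent{\rm(1)} $\|\WW_s[\V X]\|\le e^{\kappa s}$, where $\kappa\ge0$ depends only on
$L$ and $\sn{\omega^{-1/2}\V c}$.

\smallskip\noindent{\rm(2)} For $\phi\in\dom(\Hf)$, the process $Y=\WW[\V X]\phi$ is the unique
continuous $\FHR$-valued semi-martingale that a.s.\ has paths in $C(I,\dom(\Hf))$ and solves
\begin{equation}\label{SDE}
Y_s=\phi+i\int_0^s\vp(\V G_{\V X_r})Y_r\,\Id\V X_r-\int_0^s\widehat H(\V X_r)Y_r\,\Id r,
\quad 0\le s<\sup I.
\end{equation}

\noindent{\rm(3)} The law of $(\V X,\WW[\V X]\phi)$ does not depend on the choice of the stochastic
basis and of $\V B$.

\smallskip\noindent{\rm(4)} The processes $(\V B^{\V x},\WW[\V B^{\V x}]\phi)$ with
$(\V x,\phi)\in\RR^\nu\times\FHR$ form a time-homogeneous Markov family.
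\end{thm}

\subsection{Kato decomposable potentials}

Let $g(\V x):=|\V x|^{2-\nu}$ if $\nu>2$, and $g(\V x):=-\ln|\V x|$ if $\nu=2$. A real measurable
function $V$ belongs to the Kato class $\cK$ if
$$
\lim_{r\downarrow0}\sup_{\V x}\int_{|\V x-\V y|<r}g(\V x-\V y)|V(\V y)|\,\Id\V y=0.
$$
We write $V\in\cK_\pm$ if $V=V_+-V_-$ with $V_\pm\ge0$, $V_-\in\cK$, and $1_QV_+\in\cK$ for all
compact $Q$. Let $p_t(\V x,\V y):=(2\pi t)^{-\nu/2}e^{-|\V x-\V y|^2/2t}$. For the following standard
facts see \cite[Ch.~1]{Sznitman1998} and \cite[App.~C]{BHL2000}.

\begin{lem}\label{lem-Kato}
Let $V\in\cK_\pm$. Then $s\mapsto V(\V X_s)$ is a.s.\ integrable on compact subsets of $I$, and the
following holds.

\smallskip\noindent{\rm(1)} For every $\tau>0$ there is $c>0$ such that, for $0<t\le\tau$ and all
$\V x,\V y$,
$$
S_t^V(\V x,\V y):=p_t(\V x,\V y)\,\EE\big[e^{-\int_0^tV(\V b_s^{t;\V y,\V x})\Id s}\big]
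\le ct^{-\nu/2}e^{-|\V x-\V y|^2/4t}.
$$
Moreover, $\EE[e^{-\int_0^tV(\V B_s^{\V x})\Id s}f(\V B_t^{\V x})]
=\int S_t^V(\V x,\V y)f(\V y)\Id\V y$ for measurable $f\ge0$.

\smallskip\noindent{\rm(2)} If $Q\subset\RR^\nu$ is compact, or if $Q=\RR^\nu$ and $V\in\cK$, then
$$
\beta_Q(r):=\sup_{\V x\in Q}\EE\big[|e^{-\int_0^rV(\V B_s^{\V x})\Id s}-1|\big]
\longrightarrow0,\quad r\downarrow0.
$$
\end{lem}

\subsection{The FK operators and their kernels}

From now on we fix $V\in\cK_\pm$ and abbreviate $L^p:=L^p(\RR^\nu,\FHR)$, $1\le p\le\infty$. Put
$\WW_s^V[\V X]:=e^{-\int_0^sV(\V X_r)\Id r}\WW_s[\V X]$. For $t>0$, $\Psi\in L^p$, and
{\em all} $\V x,\V y\in\RR^\nu$, define
\begin{align}
K_t(\V x)\Psi:=(T_t^V\Psi)(\V x)&:=\EE\big[\WW_t^V[\V B^{\V x}]^*\Psi(\V B_t^{\V x})\big],
\label{def-T}\\
T_t^V(\V x,\V y)&:=p_t(\V x,\V y)\,\EE\big[\WW_t^V[\V b^{t;\V y,\V x}]\big].\label{def-kernel}
\end{align}
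By Thm.~\ref{thm-SDE}(1) and Lem.~\ref{lem-Kato}(1), these expectations exist and
\begin{equation}\label{dominate}
\|(T_t^V\Psi)(\V x)\|\le e^{\kappa t}\int S_t^V(\V x,\V y)\|\Psi(\V y)\|\,\Id\V y.
\end{equation}
Thus $K_t(\V x)\in\LO(L^p,\FHR)$, and $T_t^V$ maps $L^p$ into itself. Conditioning on $\mathfrak F_s$
and using Thm.~\ref{thm-SDE}(4), we get, for $\phi\in\FHR$,
\begin{align*}
\SP{\phi}{K_{s+t}(\V x)\Psi}
&=\EE\big[\SP{\WW_{s+t}^V[\V B^{\V x}]\phi}{\Psi(\V B_{s+t}^{\V x})}\big]\\
&=\EE\big[\SP{\WW_s^V[\V B^{\V x}]\phi}{(T_t^V\Psi)(\V B_s^{\V x})}\big].
\end{align*}
So the semi-group law holds at every point,
\begin{equation}\label{SG}
K_{s+t}(\V x)=K_s(\V x)T_t^V,\quad s,t>0,\ \V x\in\RR^\nu.
\end{equation}
The last result we quote is the FK formula of \cite[Sect.~11]{GMM}, restated for Kato decomposable
potentials in \cite[Thm.~2.17]{Matte2016}.

\begin{thm}[\cite{GMM}]\label{thm-FK}
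On $L^2$ we have $T_t^V=e^{-tH^V}$, where $H^V$, defined as a form sum, is self-adjoint and bounded
from below.
\end{thm}

\section{Weighted bounds on the flow and the semi-group}\label{sec-weights}

\noindent
In Subsect.~\ref{ssec-weights} we introduce multiplicative weights and show that they dominate the
weights of \cite[Thm.~9.1]{Matte2016}. The central estimate is proved in Subsect.~\ref{ssec-moment}
and transferred to the semi-group in Subsect.~\ref{ssec-Gauss}.

\subsection{Multiplicative weights}\label{ssec-weights}

\begin{defn}\label{def-weight}
Let $\rho\ge0$. A measurable $u:\cM\to[1,\infty)$ is a {\em weight of rate $\rho$} if
$$
u\le e^{\rho\omega},\qquad\sn{u\V c}<\infty,\qquad\sn{\omega^{-1/2}(u-1/u)\V G}<\tfrac12.
$$
\end{defn}

The constant $1$ is a weight of rate $0$. The operators we ultimately want to control are the
following.

\begin{hyp}\label{hyp-Y}
The function $\vo$ is measurable with $0\le\vo\le\omega$, and $(\Upsilon_t)_{t>0}$ is given by one of
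two alternatives.

\smallskip\noindent(P) $\Upsilon_t=(1+t(1+\Id\Gamma(\vo))/2\alpha)^\alpha$, where $\alpha>0$ and
$\sn{\vo^\alpha\V c}<\infty$.

\smallskip\noindent(E) $\Upsilon_t=e^{\delta(t\wedge t_*)(1+\Id\Gamma(\vo))/2}$, where
$\delta\in(0,1]$, $t_*\ge2$, and
$$
\sn{\vo^{1/2}e^{\delta t_*\vo/2}\V c}<\infty,\qquad
\delta t_*\sn{\vo^{1/2}e^{\delta t_*\vo/2}\V G}<\tfrac12.
$$
\end{hyp}

\begin{rem}\label{rem-compare}
These are the weights in Lines~2 and~4 of Table~1 in \cite[Notation~5.1]{Matte2016}, and our
conditions follow from the ones imposed there. This is evident except for the smallness condition,
which in that table reads
$$
c_0t_*\delta^{1/2}\sn{\vo^{1/2}e^{\delta t_*\vo/2}\V G}\le\tfrac19.
$$
Here $c_0$ is the unspecified universal constant in the commutator bound \cite[Lem.~4.5(2)]{Matte2016}.
Test that bound on the vacuum, taking $\vo=0$, $\varkappa=\omega=\delta=1$, and
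$\ve\downarrow0$ in its notation. This gives $2(e-1)\le c_0e$, so every possible value of $c_0$
exceeds $1$. As $\delta\le\delta^{1/2}$, the displayed condition implies ours.

Thms.~8.1 and~9.1 of \cite{Matte2016} assume in addition that $\V x\mapsto\V c_{\V x}$ is continuous in
the weighted norm, and uniformly so for the uniform assertions. We shall not need this.
\end{rem}

\begin{lem}\label{lem-dominate}
Under Hyp.~\ref{hyp-Y} there is, for every $t>0$, a weight $u$ of rate $t/2$ such that
$\Upsilon_t\le c\Gamma(u)$.
\end{lem}

\begin{proof}
We use $u-1/u=u(1-u^{-2})\le u(1\wedge2\ln u)$.

(P): Let $u:=(1+\lambda\vo)^\alpha$ with $\lambda\in(0,1]$. Then $\ln u\le\alpha\lambda\omega$, whence
$$
\omega^{-1/2}(u-1/u)\le(2\alpha\lambda)^{1/2}(1+\vo)^\alpha.
$$
Since $\sn{(1+\vo)^\alpha\V c}<\infty$, we obtain a weight of rate $t/2$ when $\lambda$ is small.
By \eqref{prod-sum}, $\Gamma(u)\ge\lambda^\alpha(1+\Id\Gamma(\vo))^\alpha$.

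(E): Let $u:=e^{\rho\vo}$ with $\rho:=\delta(t\wedge t_*)/2\le t/2$, so that
$\Upsilon_t=e^\rho\Gamma(u)$. The conditions of Def.~\ref{def-weight} follow from
$u\le e^\rho+\vo^{1/2}u$ and
$$
\omega^{-1/2}(u-1/u)\le2\rho\vo^{1/2}u\le\delta t_*\vo^{1/2}e^{\delta t_*\vo/2}.\qedhere
$$
\end{proof}

\subsection{A second moment bound}\label{ssec-moment}

\begin{lem}\label{lem-moment}
Let $u$ be a weight of rate $\rho$, let $2\rho<\tau_1\le\tau_2$, and put
$\Theta:=\theta^{1/4}\Gamma(u)$. Then
$$
\EE\big[\|\WW_t[\V B^{\V x}]\phi\|^2\big]\le c\|\Theta^{-1}\phi\|^2,
\quad t\in[\tau_1,\tau_2],\ \V x\in\RR^\nu,\ \phi\in\FHR.
$$
\end{lem}

\begin{proof}
{\em Step 1.} We construct bounded weights that decrease to $1$ in time $\tau_1$. For
$\ve\in(0,1]$, $n\in\NN$, and $s\ge0$, put
$$
v:=(1+\ve\omega)^{1/4}u,\qquad w_s:=1\vee\big((n\wedge v)e^{-s\omega/2}\big),\qquad
\V d_s:=(w_s-1/w_s)\V G.
$$
Considering $\omega\le1$ and $\omega>1$ separately, we see that
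$$
M:=\sn{\omega^{-1/2}(1+\omega)^{1/4}u\V c}\le2\sn{(e^\rho\omega^{-1/2}+u)\V c}<\infty.
$$
The function $r\mapsto r-1/r$ is increasing and $2$-Lipschitz on $[1,\infty)$, so
$$
w_s-1/w_s\le v-1/v\le u-1/u+2(\ve\omega)^{1/4}u.
$$
We also have $v\le e^{(\rho+\ve/4)\omega}$ and
$w_s\le(1+\omega^{1/4}e^{-s\omega/2})u\le(1+s^{-1/4})u$. Fix $\ve$ so small that
$2\rho+\ve/2\le\tau_1$ and $\sn{\omega^{-1/2}(u-1/u)\V G}+2\ve^{1/4}M\le1/2$. Then $w_s=1$ for
$s\ge\tau_1$ and, for all $n$ and $s>0$,
\begin{equation}\label{ws}
\sn{\omega^{-1/2}w_s\V c}\le M,\qquad\sn{\omega^{-1/2}\V d_s}\le\tfrac12,\qquad
\sn{\V d_s}^2\le c(1+s^{-1/2}).
\end{equation}
Here and below, $c$ does not depend on $n$.

{\em Step 2.} By density it suffices to treat $\phi\in\dom(\Hf)$. Put
$$
Y_s:=\WW_s[\V B^{\V x}]\phi,\qquad\Lambda_s:=\Gamma(1/w_s),\qquad Z_s:=\Lambda_sY_s.
$$
The $\Lambda_s$ are contractions commuting with $\Hf$. Since $\ln w_s=0\vee(\ln w_0-s\omega/2)$, every
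$\chi\in\dom(\Hf)$ satisfies
$$
\Lambda_s\chi=\Lambda_0\chi+\int_0^s\Id\Gamma(m_r)\Lambda_r\chi\,\Id r,\qquad
m_r:=\tfrac12\omega1_{\{w_r>1\}}.
$$
Apply the product rule to $\SP{\chi}{Z_s}=\SP{\Lambda_s\chi}{Y_s}$, with $\chi$ running through a
countable subset of $\dom(\Hf)$ that is dense in $\FHR$. This shows that
$\Id Z_s=\Lambda_s\Id Y_s+\Id\Gamma(m_s)Z_s\Id s$. By \eqref{SDE} and It\^o's formula in Hilbert
space \cite[Thm.~4.32]{DaPratoZabczyk},
$$
\Id\|Z_s\|^2=\Id N_s+(I_1+I_2+I_3)\,\Id s,
$$
where $N$ is a continuous local martingale and
\begin{align*}
I_1&:=\sum_{j=1}^\nu\big(\|\Lambda\vp(G_j)Y\|^2-\Re\SP{Z}{\Lambda\vp(G_j)^2Y}\big),\\
I_2&:=2\Re\SP{Z}{\Lambda(\tfrac i2\vp(q)+\V\sigma\cdot\vp(\V F))Y},\\
I_3&:=-2\SP{Z}{\Id\Gamma(\omega-m)Z}\le-\|\Hf^{1/2}Z\|^2.
\end{align*}
We have dropped the index $s$ and the argument $\V B_s^{\V x}$ of the coefficients.

{\em Step 3.} We estimate $I_1$ and $I_2$. Fix $j$ and put
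$$
A:=\ad(G_j/w)+a(wG_j),\qquad A^\dagger:=a(G_j/w)+\ad(wG_j).
$$
By \eqref{intertwine}, the $j$-th term of $I_1$ equals
$$
\|AZ\|^2-\Re\SP{A^\dagger Z}{AZ}
=\tfrac12\|(A-A^\dagger)Z\|^2+\tfrac12\big(\|AZ\|^2-\|A^\dagger Z\|^2\big).
$$
By the CCR, the last bracket is $(\|G_j/w\|^2-\|wG_j\|^2)\|Z\|^2\le0$. Since
$A-A^\dagger=a(d_j)-\ad(d_j)$, the bounds \eqref{rb} and \eqref{ws} give
$$
I_1\le\sum_{j=1}^\nu\big(2\|a(d_j)Z\|^2+\|d_j\|^2\|Z\|^2\big)
\le\tfrac12\|\Hf^{1/2}Z\|^2+c(1+s^{-1/2})\|Z\|^2.
$$
Next, \eqref{intertwine} turns $I_2$ into the real part of a linear combination of terms
$\SP{a(f/w)Z_k}{Z_\ell}$ and $\SP{Z_k}{a(wf)Z_\ell}$. Here $f$ is a component of $\V c$, and
$Z_k,Z_\ell$ are spin components of $Z$. Therefore
$$
I_2\le cM\|Z\|\,\|\Hf^{1/2}Z\|\le\tfrac12\|\Hf^{1/2}Z\|^2+c'\|Z\|^2.
$$

{\em Step 4.} Altogether, $I_1+I_2+I_3\le\lambda(s)\|Z_s\|^2$ with the locally integrable function
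$\lambda(s):=c(1+s^{-1/2})$. Hence $e^{-\int_0^s\lambda}\|Z_s\|^2$ is a non-negative local
supermartingale, and so a supermartingale. For $t\in[\tau_1,\tau_2]$ we have $Z_t=Y_t$, and we obtain
$$
\EE\big[\|Y_t\|^2\big]\le c\|\Gamma(1/(n\wedge v))\phi\|^2.
$$
Let $n\to\infty$ and note that $\Gamma(v)\ge\ve^{1/4}\Theta$ by \eqref{prod-sum}.
\end{proof}

\subsection{Gaussian domination with weights}\label{ssec-Gauss}

\begin{prop}\label{prop-Gauss}
Let $u$, $\Theta$, $\tau_1$, and $\tau_2$ be as in Lem.~\ref{lem-moment}. For all
$t\in[\tau_1,\tau_2]$, $\V x\in\RR^\nu$, and $\Psi\in L^p$, we have $K_t(\V x)\Psi\in\dom(\Theta)$ and
\begin{equation}\label{Gauss}
\|\Theta K_t(\V x)\Psi\|\le c\int e^{-|\V x-\V y|^2/c}\|\Psi(\V y)\|\,\Id\V y\le c'\|\Psi\|_p.
\end{equation}
\end{prop}

\begin{proof}
Put $\eta:=(\tau_1-2\rho)/2$, $s:=t-\eta$, and $\Phi:=T_\eta^V\Psi$. Then
$K_t(\V x)\Psi=K_s(\V x)\Phi$ by \eqref{SG}. Lem.~\ref{lem-moment} applies on
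$[\tau_1-\eta,\tau_2]$, and Lem.~\ref{lem-Kato}(1) applies to $2V$. For $\chi\in\dom(\Theta)$ we
therefore find
\begin{align*}
|\SP{\Theta\chi}{K_s(\V x)\Phi}|^2
&\le\EE\big[\|\WW_s[\V B^{\V x}]\Theta\chi\|^2\big]\,
\EE\big[e^{-2\int_0^sV(\V B_r^{\V x})\Id r}\|\Phi(\V B_s^{\V x})\|^2\big]\\
&\le c\|\chi\|^2\int e^{-|\V x-\V z|^2/c}\|\Phi(\V z)\|^2\,\Id\V z.
\end{align*}
As $\Theta$ is self-adjoint, this shows that $K_t(\V x)\Psi\in\dom(\Theta)$. Now bound
$\|\Phi(\V z)\|$ by \eqref{dominate} and use Minkowski's inequality to get
$$
\|\Theta K_t(\V x)\Psi\|\le c\int\Big(\int e^{-(|\V x-\V z|^2+|\V z-\V y|^2)/c}\,\Id\V z\Big)^{1/2}
\|\Psi(\V y)\|\,\Id\V y.
$$
Evaluating the Gaussian integral gives the first bound in \eqref{Gauss}. The second is H\"older's
inequality.
\end{proof}

By Young's inequality, \eqref{Gauss} also shows that $e^f\Theta T_t^Ve^{-f}$ is bounded from $L^p$ to
$L^{\tilde p}$, whenever $p\le\tilde p$ and $f:\RR^\nu\to\RR$ is Lipschitz continuous.

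\section{Equicontinuity in the range of the semi-group}\label{sec-eq}

\noindent
The factor $\theta^{1/4}$ in \eqref{Gauss} is used twice in the next proof. It first lets us replace
a short piece of the semi-group by the heat semi-group, as in Carmona's argument. It then restores the
weight $\Gamma(u)$.

\begin{thm}\label{thm-eq}
Let $u$ be a weight of rate $\rho$, let $2\rho<\tau_1\le\tau_2$, and let $p\in[1,\infty]$. Let
$Q\subset\RR^\nu$ be compact, or let $Q=\RR^\nu$ and $V\in\cK$. Then the maps
$$
\RR^\nu\ni\V x\longmapsto\Gamma(u)K_t(\V x)\in\LO(L^p,\FHR),\quad t\in[\tau_1,\tau_2],
$$
are uniformly bounded on $\RR^\nu$ and uniformly equicontinuous on $Q$.
\end{thm}

\begin{proof}
Boundedness is contained in Prop.~\ref{prop-Gauss}. Throughout the proof,
$0<r\le1\wedge(\tau_1/2)$.

{\em Step 1.} The operators $\vp(G_{j,\V x})\theta^{-1}$ and $\vp(G_{j,\V x})^2\theta^{-1}$ are
bounded uniformly in $\V x$, and likewise for the field operators of $q$ and $\V F$. Taking adjoints, we
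see that $\theta^{-1}\vp(G_{j,\V x})$ and $\theta^{-1}\widehat H(\V x)$ are uniformly bounded. Apply
$\theta^{-1}$ to \eqref{SDE} and use It\^o's isometry and Thm.~\ref{thm-SDE}(1). This yields
$$
\EE\big[\|\theta^{-1}(\WW_r[\V B^{\V x}]-1)\phi\|^2\big]\le cr\|\phi\|^2
$$
for $\phi\in\dom(\Hf)$, and then for all $\phi\in\FHR$ by density. We have
$\|\theta^{-1/4}\psi\|\le\|\theta^{-1}\psi\|^{1/4}\|\psi\|^{3/4}$ and
$\WW^V-1=(e^{-\int V}-1)\WW+(\WW-1)$. Consequently,
\begin{equation}\label{short}
\EE\big[\|\theta^{-1/4}(\WW_r^V[\V B^{\V x}]-1)\phi\|\big]\le c\big(\beta_Q(r)+r^{1/8}\big)\|\phi\|,
\quad\V x\in Q.
\end{equation}

{\em Step 2.} Let $\|\Psi\|_p\le1$, $t\in[\tau_1,\tau_2]$, and $\Phi:=T_{t-r}^V\Psi$.
Prop.~\ref{prop-Gauss}, with the weight $1$ and the interval $[\tau_1/2,\tau_2]$, gives
$\sup_{\V z}\|\theta^{1/4}\Phi(\V z)\|\le c$ with $c$ independent of $r$. By \eqref{SG},
$$
\big\langle\phi\,\big|\,K_t(\V x)\Psi-\EE[\Phi(\V B_r^{\V x})]\big\rangle
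=\EE\big[\SP{\theta^{-1/4}(\WW_r^V[\V B^{\V x}]-1)\phi}{\theta^{1/4}\Phi(\V B_r^{\V x})}\big],
$$
and \eqref{short} bounds the right hand side. If $|\V x-\V x'|\le r$, then
$$
\big\|\EE[\Phi(\V B_r^{\V x})]-\EE[\Phi(\V B_r^{\V x'})]\big\|
\le c\|p_r(\V x,\cdot)-p_r(\V x',\cdot)\|_1\le c'r^{1/2}.
$$
Hence $\psi:=(K_t(\V x)-K_t(\V x'))\Psi$ satisfies $\|\psi\|\le c(\beta_Q(r)+r^{1/8})$ for all
$\V x,\V x'\in Q$ with $|\V x-\V x'|\le r$.

{\em Step 3.} By Prop.~\ref{prop-Gauss}, $\|\theta^{1/4}\Gamma(u)\psi\|\le c$. Split $\psi$ according
to the spectral subspaces $\{\Hf\le R\}$ and $\{\Hf>R\}$. Since $\Gamma(u)\le e^{\rho\Hf}$, we get
$$
\|\Gamma(u)\psi\|\le ce^{\rho R}\big(\beta_Q(r)+r^{1/8}\big)+cR^{-1/4},\quad R\ge1.
$$
In view of Lem.~\ref{lem-Kato}(2), the right hand side becomes arbitrarily small if we first choose $R$
large and then $r$ small.
\end{proof}

\begin{cor}[{cf.\ \cite[Thm.~8.1]{Matte2016}}]\label{cor-eq}
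Assume Hyp.~\ref{hyp-Y}, let $0<\tau_1\le\tau_2$, and let $p$ and $Q$ be as in Thm.~\ref{thm-eq}. Then
the functions $\Upsilon_{t/2}T_t^V\Psi$ with $\|\Psi\|_p\le1$ and $t\in[\tau_1,\tau_2]$ are uniformly
equicontinuous on $Q$.
\end{cor}

\begin{proof}
Cover $[\tau_1,\tau_2]$ by finitely many intervals $[s,3s/2]$. On such an interval,
$\Upsilon_{t/2}\le\Upsilon_{3s/4}\le c\Gamma(u)$ for a weight $u$ of rate $3s/8<s/2$, by
Lem.~\ref{lem-dominate}. So Thm.~\ref{thm-eq} applies.
\end{proof}

\section{Norm continuity of the integral kernel}\label{sec-kernel}

\noindent
We can now prove the main theorem. By Rem.~\ref{rem-compare}, its first part contains
\cite[Thm.~9.1]{Matte2016}. The factorization produces a continuous kernel at once. We must then check
that this kernel equals the bridge expectation \eqref{def-kernel} at every point, not just almost
everywhere. For this we use Doob's description of the bridge by a change of measure. Matte obtains
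a version of the resulting identity \eqref{Doob} by time reversal \cite[Lem.~3.2]{Matte2016}, and
he uses the same limit $s\uparrow t$ in his proof of \cite[Thm.~9.2]{Matte2016}.

\begin{thm}\label{thm-main}
Let $V\in\cK_\pm$ and $0<\tau_1<\tau_2$.

\smallskip\noindent{\rm(1)} Under Hyp.~\ref{hyp-Y}, the map
$$
[\tau_1,\tau_2]\times\RR^\nu\times\RR^\nu\ni(t,\V x,\V y)\longmapsto
\Upsilon_{\tau_1/8}T_t^V(\V x,\V y)\in\LO(\FHR)
$$
is well-defined, bounded, and continuous in operator norm. It is uniformly continuous if $V\in\cK$.

\smallskip\noindent{\rm(2)} The same assertions hold for the closure of
$\Gamma(u)T_t^V(\V x,\V y)\Gamma(u')$, whenever $u$ and $u'$ are weights of rates $\rho$ and $\rho'$
with $2\rho+2\rho'<\tau_1$.
\end{thm}

\begin{proof}
By Lem.~\ref{lem-dominate}, $\Upsilon_{\tau_1/8}\Gamma(u)^{-1}$ is bounded for some weight $u$ of rate
$\tau_1/16$. So (1) follows from (2) with $u'=1$, and we prove (2).

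{\em Step 1.} Regard $K_t(\V x)$ as an element of $\LO(L^2,\FHR)$ and put
$$
k_t(\V x,\V y):=K_{t/2}(\V x)K_{t/2}(\V y)^*,\quad t>0.
$$
By \eqref{SG} and Thm.~\ref{thm-FK}, $k_t(\V x,\V y)=K_\tau(\V x)e^{-(t-\tau-\tau')H^V}K_{\tau'}(\V y)^*$
whenever $\tau,\tau'>0$ and $\tau+\tau'\le t$. Choose $\tau>2\rho$ and $\tau'>2\rho'$ with
$\tau+\tau'<\tau_1$. On $\dom(\Gamma(u'))$ we then have
$$
\Gamma(u)k_t(\V x,\V y)\Gamma(u')
=\big(\Gamma(u)K_\tau(\V x)\big)\,e^{-(t-\tau-\tau')H^V}\big(\Gamma(u')K_{\tau'}(\V y)\big)^*.
$$
By Thm.~\ref{thm-eq}, the outer factors are bounded and norm continuous, and uniformly continuous if
$V\in\cK$. By the spectral theorem, the middle factor is norm continuous on $[\tau_1,\tau_2]$. This
proves (2) with $k_t$ in place of $T_t^V$. In particular, $k$ itself is continuous on
$(0,\infty)\times\RR^{2\nu}$ and bounded when $t$ ranges over a compact set.

It remains to show that $T_t^V(\V x,\V y)=k_t(\V x,\V y)$. We fix $t>0$, $\V x,\V y\in\RR^\nu$,
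$\phi\in\dom(\Hf)$, and $\psi\in\FHR$.

{\em Step 2.} We claim that, for $0<s<t$,
\begin{equation}\label{Doob}
p_t(\V x,\V y)\,\EE\big[\SP{\psi}{\WW_s^V[\V b^{t;\V y,\V x}]\phi}\big]
=\EE\big[p_{t-s}(\V B_s^{\V y},\V x)\SP{\psi}{\WW_s^V[\V B^{\V y}]\phi}\big].
\end{equation}
The process $D_r:=p_{t-r}(\V B_r^{\V y},\V x)/p_t(\V y,\V x)$, $r\le s$, is a bounded positive martingale
with $D_0=1$ and $\Id D_r=D_r(t-r)^{-1}(\V x-\V B_r^{\V y})\cdot\Id\V B_r$. By Girsanov's theorem,
$$
\tilde{\V B}_\bullet:=\V B_\bullet-\int_0^{\bullet\wedge s}\frac{\V x-\V B_r^{\V y}}{t-r}\,\Id r
$$
is a Brownian motion under the probability measure $\QQ:=D_s\PP$, which is equivalent to $\PP$. Let
$\tilde{\V b}$ be the bridge \eqref{bridge} driven by $\tilde{\V B}$, and construct $\WW[\tilde{\V b}]$
under $\QQ$. On $[0,s]$ we have $\tilde{\V b}=\V B^{\V y}$, since both processes solve \eqref{bridge}
there with $\tilde{\V B}$ in place of $\V B$.

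Stochastic integrals are unaffected by an equivalent change of measure. Hence the difference
$E:=\WW[\tilde{\V b}]\phi-\WW[\V B^{\V y}]\phi$ solves \eqref{SDE} on $[0,s]$ under $\PP$, with
$\V X=\V B^{\V y}$ and initial value $0$. In It\^o's formula for $\|E\|^2$ the terms containing
$\V G$ and $q$ drop out, because field operators are symmetric. What remains is
$$
\Id\|E_r\|^2=2\big\langle E_r\big|(\V\sigma\cdot\vp(\V F_{\V B_r^{\V y}})-\Hf)E_r\big\rangle\,\Id r
\le c\|E_r\|^2\,\Id r,
$$
where we used \eqref{rb}. Thus $E=0$ on $[0,s]$. The right hand side of \eqref{Doob} therefore equals
$p_t(\V x,\V y)\,\EE_{\QQ}[\SP{\psi}{\WW_s^V[\tilde{\V b}]\phi}]$, which is the left hand side by
Thm.~\ref{thm-SDE}(3).

{\em Step 3.} By \eqref{SG} and Thm.~\ref{thm-FK}, $K_s(\V y)^*\phi=T_{s/2}^VK_{s/2}(\V y)^*\phi$. This
element of $L^2$ is the function $\V z\mapsto k_s(\V z,\V y)\phi$. In view of \eqref{def-T}, the right
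hand side of \eqref{Doob} is thus equal to
$$
\big\langle K_s(\V y)\big(p_{t-s}(\cdot,\V x)\psi\big)\,\big|\,\phi\big\rangle
=\int p_{t-s}(\V z,\V x)\SP{\psi}{k_s(\V z,\V y)\phi}\,\Id\V z.
$$
As $s\uparrow t$, this tends to $\SP{\psi}{k_t(\V x,\V y)\phi}$ by Step~1.

On the left hand side of \eqref{Doob}, the path $s\mapsto\WW_s^V[\V b^{t;\V y,\V x}]\phi$ is a.s.\
continuous on $[0,t]$. Its norm is at most
$\|\phi\|\exp(\kappa t+\int_0^tV_-(\V b_r^{t;\V y,\V x})\Id r)$, which is integrable by
Lem.~\ref{lem-Kato}(1) applied to $-V_-$. By dominated convergence, the left hand side tends to
$\SP{\psi}{T_t^V(\V x,\V y)\phi}$. Since $\dom(\Hf)$ is dense, we conclude that
$T_t^V(\V x,\V y)=k_t(\V x,\V y)$.
\end{proof}

\end{document}
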